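\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\epsilon}
\newcommand{\db}{\bar\partial}

\begin{document}

\begin{center}
{\large\bf Fractional D2-branes on All ALC Manifolds of $G_2$ Holonomy}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Cveti\v{c}, Gibbons, Liu, L\"u and Pope found a regular fractional D2-brane on one asymptotically locally conical (ALC) metric of $G_2$ holonomy. We show that every ALC manifold of $G_2$ holonomy carries such a solution, and we classify the solutions with no assumption of symmetry or fall-off on the flux. They are all supersymmetric, and they are counted by Betti numbers and by complex deformations of the asymptotic cone. In particular, the original solution is unique on its metric. We determine the warp factor at large distance, and find exactly which solutions lie at the end of a ``baryonic'' branch of backgrounds with $G_2$ torsion. Such a branch exists on every one of these manifolds. For infinitely many of them, T-duality gives a wrapped D3-brane that is smooth everywhere.
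\end{abstract}

\section{Introduction}

The singularity of a D$p$-brane can sometimes be removed by replacing its flat transverse space by a Ricci-flat manifold, and letting the charge be carried by fluxes. The best known case is the fractional D3-brane of Klebanov and Strassler \cite{ks}. For D2-branes one uses a manifold of $G_2$ holonomy, and solutions on three asymptotically conical spaces were given in \cite{clp,cglp}. Cveti\v{c}, Gibbons, Liu, L\"u and Pope \cite{src} then found one on the asymptotically locally conical (ALC) metric of \cite{bggg}. That metric has a circle of finite length at infinity, and they used it to pass by T-duality to a wrapped D3-brane. Their construction depends on knowing the metric in closed form.

Many more ALC metrics are now known. The metric of \cite{bggg} belongs to a family $\mathbb B_7$ \cite{bog}. Foscolo, Haskins and Nordstr\"om established the families $\mathbb C_7$ and $\mathbb D_7$ predicted in \cite{pred}, together with infinitely many others of cohomogeneity one \cite{fhn2}, and they constructed examples with very little symmetry \cite{fhn1}. Recently they have given a general Fredholm, Hodge and deformation theory for these spaces, and the first examples of dihedral type \cite{fhn3}. Almost none of the metrics are explicit. To our knowledge, the solution of \cite{src} has remained the only fractional D2-brane constructed on any of them.

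In this paper we treat all of these manifolds at once. Let $M$ be ALC with holonomy $G_2$, and let $\cC$ be its asymptotic Calabi-Yau cone, with link $\Sigma$. Let $\cH$ be the space of closed and co-closed 3-forms on $M$ that fall off like $r^{-1-\ep}$ for some $\ep>0$. We prove that a non-zero 3-form $G$ supports a regular fractional D2-brane if and only if $G\in\cH$. The warp factor is then unique up to an additive constant, and the solution is supersymmetric. We also prove that
\begin{equation}
\dim\cH=b_4(M)+\begin{cases} b_2(\Sigma)+2n_\cC & \text{(cyclic type)},\\[2pt] \frac12\big(b_2(\Sigma)+1\big)+n_\cC & \text{(dihedral type)},\end{cases}
\label{count}
\end{equation}
where $n_\cC$ is the number of first-order complex deformations of $\cC$ with weight strictly between $-3$ and $-1$. The second term is always positive, so a solution always exists. It equals the dimension of the subspace $\cH_0\subset\cH$ on which $*G$ is exact. The behaviour $r^{-4}\log r$ of the warp factor found in \cite{src} turns out to be one of several possibilities. On $\mathbb D_7$, for example, it is replaced by $r^{-2}$.

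We then allow the transverse geometry itself to deform. The Klebanov-Strassler solution is the endpoint of a baryonic branch \cite{butti}; see \cite{fgf} for a recent rigorous study of the six-dimensional equations in cohomogeneity one. Gaillard and Martelli \cite{gm}, building on \cite{cmr}, found the analogous branch for the asymptotically conical D2-brane of \cite{clp}, by series and numerical methods. We prove that a fractional D2-brane on an ALC manifold is the endpoint of such a branch if and only if $G\in\cH_0$. Thus every ALC manifold of $G_2$ holonomy carries a branch. Finally, when $M$ is of cyclic type we show that every fractional D2-brane is invariant along the circle, and so has a T-dual.

The closest mathematical work is \cite{fhn3}, whose linear analysis we use throughout. That paper identifies decaying harmonic 3-forms with tangent vectors to the moduli space of $G_2$ metrics. It finds the topological contributions to their number, extending \cite{hhm,kl}, and it computes the number for the cohomogeneity-one and highly collapsed examples. For the count (\ref{count}), what we add is the evaluation of the remaining contributions on a general $M$, and positivity. We derive the whole formula directly, since we need the subspace $\cH_0$.

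Sections 2 and 3 review the supergravity equations and the ALC manifolds. Section 4 contains the classification, with examples. The branch with torsion is constructed in section 5, the T-duals are given in section 6, and section 7 has our conclusions.

\section{Review of fractional D2-branes}

Let $M$ have a metric $ds_7^2$ of $G_2$ holonomy, with parallel forms $\vp$ and $\psi=*\vp$. In the string frame, the type IIA fractional D2-brane of \cite{clp,cglp,src} is
\begin{equation}
\begin{aligned}
ds_{10}^2&=H^{-1/2}\,dx^\mu dx_\mu+H^{1/2}\,ds_7^2\,,\qquad e^{\phi}=H^{1/4}\,,\\
F_{(4)}&=d^3x\wedge dH^{-1}+*G\,,\qquad F_{(3)}=G\,.
\end{aligned}\label{d2}
\end{equation}
The field equations and Bianchi identities reduce to
\begin{equation}
dG=0\,,\qquad d{*G}=0\,,\qquad \Delta H=|G|^2\,,\label{eom}
\end{equation}
where $\Delta=dd^*+d^*d$ is the positive Laplacian and $|G|^2=\frac16G_{abc}G^{abc}$. We have absorbed the constant $m$ of \cite{src} into $G$. We call a solution \emph{regular} if $G$ and $H$ are smooth and $H>0$ on all of $M$. Nothing is assumed at infinity.

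The 3-forms and 4-forms decompose under $G_2$ as $\mathbf 1+\mathbf 7+\mathbf{27}$. The projections $\pi_1,\pi_7,\pi_{27}$ commute with $\Delta$, which acts on the first two pieces as it does on functions and 1-forms \cite{joyce}. The solution is supersymmetric if $G$ lies in the $\mathbf{27}$. Indeed, its lift to M-theory on $M\times S^1$ has internal flux $*G+G\wedge dz$. This then lies in the $\mathbf{27}$ of the Spin(7) defined by $\psi+\vp\wedge dz$, which is the condition for preserving two supercharges \cite{becker,cglp}.

A wider class of backgrounds starts from a $G_2$ structure with torsion. Let $\tilde\vp$ be a $G_2$ structure, with metric $d\tilde s_7^2$ and $\tilde\psi=\tilde*\tilde\vp$, and let $\Phi$ be a function. The conditions
\begin{equation}
d(e^{-2\Phi}\tilde\psi)=0\,,\qquad \tilde\vp\wedge d\tilde\vp=0\,,\qquad T=-e^{2\Phi}\,\tilde*\,d(e^{-2\Phi}\tilde\vp)
\label{tors}
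\end{equation}
are equivalent to the NS-NS Killing spinor equations
\begin{equation}
\nabla^T_a\eta\equiv\big(\nabla_a+\tfrac18T_{abc}\Gamma^{bc}\big)\eta=0\,,\qquad
\big(\Gamma^a\partial_a\Phi+\tfrac1{12}T_{abc}\Gamma^{abc}\big)\eta=0
\label{kse}
\end{equation}
for the unit spinor defining $\tilde\vp$ \cite{fi}. This equivalence does not require $dT=0$. When $dT=0$ holds too, the NS-NS field equations follow, among them
\begin{equation}
\tilde\Delta\,(1-e^{-2\Phi})=e^{-2\Phi}|T|^2\,.\label{dil}
\end{equation}
Gaillard and Martelli \cite{gm} showed that any such solution generates supersymmetric type IIA solutions with D2-brane charge. With a parameter $t>0$, and with signs adapted to (\ref{d2}), they are
\begin{equation}
\begin{aligned}
ds_{10}^2&=\tilde H^{-1/2}dx^\mu dx_\mu+\tilde H^{1/2}d\tilde s_7^2\,,\qquad e^\phi=\tilde H^{1/4}e^\Phi\,,\qquad \tilde H=1+\frac{1-e^{-2\Phi}}{t^2}\,,\\
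F_{(4)}&=\sqrt{1+t^2}\;d^3x\wedge d\tilde H^{-1}+\frac1t\,e^{-2\Phi}\,\tilde*T\,,\qquad F_{(3)}=\frac{\sqrt{1+t^2}}{t}\,T\,.
\end{aligned}\label{branch}
\end{equation}
By a \emph{branch} ending on (\ref{d2}) we mean a family of regular solutions (\ref{branch}) on $M$, for small $t>0$, such that $(\tilde\vp,\Phi,T/t,\tilde H)\to(\vp,0,G,H)$ as $t\to0$.

\section{Review of the ALC $G_2$ manifolds}

Let $\cC=\R_+\times\Sigma$ be a Calabi-Yau cone of complex dimension 3, with K\"ahler form $\omega$ and holomorphic volume form $\Omega$. The link $\Sigma$ is smooth, compact and Sasaki-Einstein, with $R_{ij}=4g_{ij}$, so $b_1(\Sigma)=b_4(\Sigma)=0$. Let $N\to\Sigma$ be a principal circle bundle, with a connection $\theta$ of period $2\pi$ and harmonic curvature. The model at infinity is
\begin{equation}
\vp_\infty=\ell\,\theta\wedge\omega+{\rm Re}\,\Omega\,,\qquad ds_\infty^2=dr^2+r^2ds_\Sigma^2+\ell^2\theta^2\,.
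\end{equation}
We say that a tensor $S$ has \emph{rate} $\mu$ if $|\nabla^jS|=O(r^{\mu-j})$ for all $j\ge0$, and we write $C^{k,\alpha}_\mu$ for the corresponding weighted H\"older spaces. A $p$-form pulled back from $\Sigma$ has rate $-p$, and a circle-invariant $p$-form pulled back from $N$ has rate $1-p$. The symbol $\ep$ denotes a small positive number that may change from line to line.

We use the term ALC as in \cite{fhn3}. Thus $M$ is complete, and for \emph{cyclic} type it is $(r_0,\infty)\times N$ outside a compact set. For \emph{dihedral} type its end is the quotient of this by an involution that preserves $\vp_\infty$, reverses $\theta$ and $\omega$, and acts freely on $\Sigma$. In that case we work on the end with invariant objects on the double cover. The difference $\vp-\vp_\infty$ is a fixed term of rate $-1$ plus a remainder of rate $-1-\ep$. We write $\partial M$ for the cross-section of the end, and $\chi$ for a function of $r$ that is supported on the end and equals 1 for large $r$.

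We take three results from \cite{fhn3} (Part 1, and Theorems B and C).
\begin{itemize}
\item[(A)] For $\mu$ outside a discrete set, $\Delta:C^{k+2,\alpha}_{\mu+2}\to C^{k,\alpha}_\mu$ is Fredholm on $p$-forms. Its image consists of the forms that are $L^2$-orthogonal to the harmonic forms of rate $-6-\mu$.
\item[(B)] If $M$ is cyclic, it has a circle action preserving $\vp$, whose generator $\xi$ is asymptotic to that of the fibre rotations.
\item[(C)] If $M$ is cyclic and $d\theta=0$, then $M$ is finitely covered by the product of a circle and a Calabi-Yau 3-fold.
\end{itemize}
Rates at which we apply (A) are always chosen outside the exceptional set. We shall need four elementary consequences of this setting.

\medskip\noindent\emph{Functions and 1-forms.} Since $M$ is Ricci flat, the squared norm of a harmonic function or 1-form is subharmonic, and so it vanishes if it decays. On functions and 1-forms, (A) therefore gives
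\begin{equation}
\Delta:C^{k+2,\alpha}_{\nu}\to C^{k,\alpha}_{\nu-2}\quad\text{is injective for }\nu<0\text{ and surjective for }\nu>-4\,.
\label{inv}
\end{equation}
It also follows that every decaying harmonic 3-form lies in the $\mathbf{27}$.

\medskip\noindent\emph{Hodge decomposition.} The level sets of $r$ have area $O(r^5)$. Hence a harmonic form of rate below $-2$ is closed and co-closed, by integration by parts. If $\mu>-3$, the harmonic forms in (A) are square integrable and have rate $\mu$, so they span a complement to the image. Every form $\gamma$ of rate $\mu>-3$ can thus be written as
\begin{equation}
\gamma=dd^*\rho+d^*d\rho+h\,,\label{hodge}
\end{equation}
where $\rho$ has rate $\mu+2$, and $h$ is closed and co-closed of rate below $-3$. The same holds in the H\"older spaces, with $\rho$ and $h$ bounded linear functions of $\gamma$.

\medskip\noindent\emph{Estimates along the circle.} Take a ball in $\cC$ at radius $r$, whose size is a small fixed multiple of $r$, and unwrap the circle over it. After rescaling by $r^{-1}$, this covering region has uniformly bounded geometry. A ball of size comparable to $r$ in it covers each point of $M$ at most $O(r)$ times. For a harmonic form $G$, interior elliptic estimates then give
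\begin{equation}
r^{2j}\,|\nabla^jG|^2\le c_j\,r^{-6}\int_{\{r/2\le r'\le2r\}}|G|^2\,.\label{mean}
\end{equation}
Also, each Lie derivative along the fibres lowers the rate of a tensor by one, and this derivative has a bounded inverse on tensors of zero fibre average. So a tensor of any given rate differs from its fibre average by a term that falls off faster than every power of $r$.

\medskip\noindent\emph{Primitives.} An exact 4-form $d\gamma_0$ of non-integer rate $\mu$ has a primitive of rate $\max(\mu+1,-2)$. To see this, split its contraction with $\partial_r$ on the end into the part of zero average and the invariant parts with and without $\theta$. Integrate each radially, from infinity if the rate makes the integral converge, and from $r_0$ otherwise. This gives $\gamma_1$ of rate $\mu+1$ such that $d(\gamma_0-\gamma_1)$ has no $dr$ term. Being closed, that form is pulled back from $N$, where it is invariant and exact. We can therefore find an invariant 3-form $\gamma_2$ on $N$ with $\gamma_0-\gamma_1-\gamma_2=d\beta$ on the end. The required primitive is $\gamma_0-d(\chi\beta)$.

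\section{New fractional D2-branes}

\subsection{Harmonic 3-forms at large distance}

Let $G$ be closed and co-closed, of rate $\mu\le-1$. Its fibre average is $\alpha+\theta\wedge\beta$, with $\alpha$ a 3-form and $\beta$ a 2-form on $\cC$. Since $d\theta$ has rate $-2$ and $ds_7^2-ds_\infty^2$ has rate $-1$, the cone operator $d+d^*$ sends $\alpha$ and $\beta$ to forms of rate $\mu-2$. Up to an invertible algebraic factor, this operator is $r^{-1}(r\partial_r-A)$, with $A$ self-adjoint and elliptic on $\Sigma$. Expanding in eigenforms of $A$ shows that $\alpha$ and $\beta$ are finite sums of homogeneous solutions, without logarithms, plus remainders of rate $\mu-\frac12$. If no homogeneous term dominates the remainder, we repeat the argument at the improved rate. We conclude that either $G$ has rate below $-3$, or
\begin{equation}
G=G_\lambda+(\text{rate }\lambda-\ep)\,,\qquad G_\lambda=\alpha_\lambda+\theta\wedge\beta_\lambda\ne0\,,\qquad -3\le\lambda\le\mu\,.
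\label{lead}
\end{equation}
Here $\alpha_\lambda$ and $\beta_\lambda$ are closed, co-closed and homogeneous on $\cC$, with norms scaling as $r^\lambda$.

A homogeneous $p$-form $r^{\lambda+p}(d\log r\wedge a+b)$ is closed and co-closed when
\begin{equation}
da=(\lambda+p)\,b\,,\qquad db=0\,,\qquad d^*a=0\,,\qquad d^*b=(\lambda+6-p)\,a
\end{equation}
on $\Sigma$. For $p=2$ this gives $\Delta a=(\lambda+2)(\lambda+4)\,a$. The eigenvalue is at most 3 in our range, whereas $\Delta\ge4$ on 1-forms by the Bochner formula. Hence $a=0$, and $\beta_\lambda$ vanishes unless $\lambda=-2$, when it is a harmonic form on $\Sigma$. For $p=3$ and $\lambda=-3$, both $a$ and $b$ are harmonic. Let $\cE_\lambda$ be the finite-dimensional space of real closed and co-closed 3-forms on $\cC$ that are homogeneous of rate $\lambda$. The possible leading terms with $\lambda<-1$ are then
\begin{equation}
G_{-3}=\kappa+d\log r\wedge\sigma\,,\qquad G_{-2}\in\theta\wedge\tau+\cE_{-2}\,,\qquad G_\lambda\in\cE_\lambda\quad(\lambda\ne-2,-3)\,,
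\label{list}
\end{equation}
where $\kappa$ is a harmonic 3-form and $\sigma,\tau$ are harmonic 2-forms on $\Sigma$.

We can evaluate $\cE_\lambda$ without knowing the metric on $\Sigma$. (The idea of relating such modes to holomorphic cohomology appears in the Kaluza-Klein analysis of \cite{est}.) Let $T^1_\lambda$ be the part of $H^1(\cC,T^{1,0}\cC)$ of weight $\lambda$ under $r\partial_r$. This cohomology group is the space of first-order deformations of the singularity at the apex \cite{schl}. We claim that
\begin{equation}
\cE_\lambda\cong T^1_\lambda\qquad\text{for }-3<\lambda<-1\,.\label{T1}
\end{equation}

If $v$ is a radially parallel tensor on $\cC$, then
\[
\nabla^*\nabla(r^sv)=r^{s-2}\big(\nabla_\Sigma^*\nabla_\Sigma-s(s+4)\big)v\,,
\]
and the operator on the right is positive and invertible for $-4<s<0$. We use this in two ways. First, a homogeneous harmonic 3-form of rate $\lambda$ has no components along $\Omega$, $\bar\Omega$ or $\omega\wedge\Lambda^1$, since these are harmonic functions and 1-forms. The Hodge star acts on primitive $(2,1)$-forms as a fixed square root of $-1$. So $\cE_\lambda$ consists of the real parts of the closed primitive $(2,1)$-forms $\beta$ that are homogeneous of rate $\lambda$. Using $\Omega$, we regard $\beta$ as a vector-valued $(0,1)$-form of weight $\lambda$, with $\db\beta=\db^*\beta=0$. This defines the map in (\ref{T1}). Secondly, a vector field of weight $\lambda$ has rate $\lambda+1\in(-2,0)$, and so $\db^*\db$ is invertible on such fields.

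Let $Z$ be the $(0,1)$ part of $r\partial_r$. Then $\mathcal L_Z=\db\,\iota_Z+\iota_Z\db$, and on objects of Reeb charge $q$ we have $2\mathcal L_Z=\mathcal L_{r\partial_r}-q$. The Reeb flow generates a compact torus, so we can project onto a given charge by averaging.

For injectivity, suppose that $\beta=\db V$, with both of charge $q$. If $q\ne\lambda$, we can replace $V$ by the homogeneous field $2\iota_Z\beta/(\lambda-q)$. If $q=\lambda$, then $\mathcal L_ZV=\iota_Z\beta$ is holomorphic of weight $\lambda$, and hence zero, so $V$ is already homogeneous. In both cases $\db^*\db V=0$ gives $\beta=0$.

For surjectivity, a class of weight $\lambda$ has a representative $\beta$ of charge $\lambda$. We solve the radial ordinary differential equation $\mathcal L_ZV=\iota_Z\beta$ with $V$ of charge $\lambda$. Then $\beta-\db V$ is annihilated by $\iota_Z$ and $\db$, so it is homogeneous. By subtracting $\db$ of a homogeneous field we make it $\db^*$-closed. The corresponding $(2,1)$-form is now harmonic, and hence primitive. Its Hodge dual is then a multiple of itself, so it is $\partial$-closed as well. This proves (\ref{T1}).

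We define
\begin{equation}
n_\cC=\sum_{-3<\lambda<-1}\dim_{\mathbb C}T^1_\lambda\,.
\end{equation}
The spaces $\cE_\lambda$ in this range have total real dimension $2n_\cC$. In the dihedral case the involution reverses the orientation of $\cC$, and so it anticommutes with the Hodge star. The invariant forms then have total dimension $n_\cC$.

\subsection{Counting the harmonic 3-forms}

We now prove (\ref{count}). Let $L$ be the image of $H^3(M)\to H^3(\partial M)$, and let $\cH_1\subset\cH_0$ consist of the forms whose class in $H^3(\partial M)$ vanishes. We shall identify $\cH/\cH_0$, $\cH_0/\cH_1$ and $\cH_1$ in turn.

A class in $H^4(M)$ has a representative $\gamma$ that is pulled back on the end from an invariant form on $N$, and so has rate $-3$. We apply (\ref{hodge}) with $\mu\in(-3,-1)$. The form $\gamma-dd^*\rho=d^*d\rho+h$ is closed and co-closed, it lies in the same class, and its dual is in $\cH$. Thus $G\mapsto[*G]$ gives
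\begin{equation}
\cH/\cH_0\cong H^4(M)\,.\label{q1}
\end{equation}

Likewise a class in $H^3(M)$ has a representative $\gamma$ of rate $-2$. We apply (\ref{hodge}) with $\mu\in(-2,-1)$, and obtain $G=d^*d\rho=\gamma-dd^*\rho-h$ in $\cH_0$. The class of $h$ on $\partial M$ is zero, because its pairing over a level set with any closed invariant 3-form on $N$ is independent of $r$ and is $O(r^{-3-\ep}\,r^{-2}\,r^5)$. Hence
\begin{equation}
\cH_0/\cH_1\cong L\,.\label{q2}
\end{equation}

Next, suppose that $G\in\cH_0$ has rate below $-3$. By section 3, $*G=d\gamma$ with $\gamma$ of rate $-2$. The integral of $G\wedge*G$ out to radius $r$ is then a boundary term of order $r^{-\ep}$. It follows that
\begin{equation}
G\in\cH_0\ \text{ of rate below }-3\quad\Longrightarrow\quad G=0\,.\label{van}
\end{equation}
So a non-zero $G\in\cH_1$ has a leading term from the list (\ref{list}). All periods of $G$ and $*G$ on $N$ vanish, and we can evaluate them as $r\to\infty$, where the remainder in (\ref{lead}) drops out of the following pairings. If $\lambda=-2$, pairing $G$ with $*_\Sigma\tau$ gives $\tau=0$. If $\lambda=-3$, pairing $*G$ with $\sigma$ gives $\sigma=0$. In that case we also pair $G$ with $\theta\wedge*_\Sigma\kappa$, made closed by adding a 3-form from $\Sigma$, which is possible since $b_4(\Sigma)=0$. This gives $\kappa=0$. The leading term therefore lies in $\cE_\lambda$, with $-3<\lambda<-1$.

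Every $\alpha\in\cE_\lambda$ in this range (invariant, in the dihedral case) does occur. Since $\lambda\ne-3$, we have $\alpha=d\beta_0$ and $*_\cC\,\alpha=d\beta_1$, with $\beta_0,\beta_1$ homogeneous of rate $\lambda+1$. Put $\gamma=d(\chi\beta_0)$. Then $*\gamma$ differs from $\pm\ell\,d(\chi\theta\wedge\beta_1)$ by a form of rate $\lambda-1$. So $\gamma=d^*\gamma'+e$ for some $\gamma'$, where $e$ has a rate $\mu\in(-3,\lambda)$. Applying (\ref{hodge}) to $e$, we obtain
\begin{equation}
G=\gamma-dd^*\rho-h=d^*(\gamma'+d\rho)\,,
\end{equation}
which lies in $\cH_1$ and has leading term $\alpha$. Filtering $\cH_1$ by the leading rate, we conclude that its dimension is $2n_\cC$ in the cyclic case and $n_\cC$ in the dihedral case.

It remains to find $\dim L$, which is $\frac12b_3(\partial M)$ by Poincar\'e-Lefschetz duality. Since $b_1(\Sigma)=b_4(\Sigma)=0$, the Gysin sequence reads
\begin{equation}
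0\to H^3(\Sigma)\to H^3(N)\to H^2(\Sigma)\to0\,.\label{gysin}
\end{equation}
In the cyclic case this gives $\dim L=b_2(\Sigma)$. If this number were zero, the harmonic form $d\theta$ would vanish, and by (C) the holonomy would not be $G_2$.

In the dihedral case the involution reverses the orientation of $\Sigma$. If its trace on $H^2(\Sigma)$ is $x$, then its traces on $H^3(\Sigma)$ and $H^5(\Sigma)$ are $-x$ and $-1$. It has no fixed points, so its Lefschetz number $2+2x$ vanishes. Hence the odd part of $H^2(\Sigma)$ and the even part of $H^3(\Sigma)$ both have dimension $\frac12(b_2(\Sigma)+1)$. Since the fibres are reversed, these two spaces make up the even part of $H^3(N)$ in (\ref{gysin}). Thus $\dim L=\frac12(b_2(\Sigma)+1)$.

Together with (\ref{q1}) and (\ref{q2}), this establishes (\ref{count}), and it shows that $\cH_0\ne0$ for every $M$.

\subsection{The warp factor}

Suppose that $(G,H)$ is a regular solution of (\ref{eom}). On any smooth bounded domain, the maximum principle shows that $H$ is at least the integral of $|G|^2$ against the Dirichlet Green function. Exhausting $M$, we get the same bound with the minimal Green function of $M$. Since $M$ is Ricci flat with volume growth $r^6$, that function is comparable to $r^{-4}$ at large distance \cite{ly}. Therefore
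\begin{equation}
\int_{r>r_0}r^{-4}\,|G|^2<\infty\,.\label{fin}
\end{equation}
By (\ref{mean}), $G$ has rate $-1$, and so section 4.1 applies. A leading term with $\lambda=-1$ would make (\ref{fin}) diverge logarithmically. Hence $G\in\cH$. In particular $G$ decays, so it lies in the $\mathbf{27}$ and the solution is supersymmetric.

Conversely, let $G\in\cH$ be non-zero. Then $|G|^2$ has rate $-2-\ep$, and (\ref{inv}) gives a unique decaying solution of $\Delta u=|G|^2$. It is positive by the maximum principle. If $H$ is any positive solution, then $H-u$ is harmonic and bounded below, and so it is constant by Yau's Liouville theorem \cite{ly}. The regular solutions with non-zero flux are therefore exactly
\begin{equation}
G\in\cH\setminus\{0\}\,,\qquad H=c_0+u\,,\qquad c_0\ge0\,.\label{all}
\end{equation}

When $G$ has a leading term (\ref{lead}), write $|G_\lambda|^2=r^{2\lambda}P$ in the model metric. Here $P\ge0$ is a function on $\Sigma$, with average $\bar P>0$. The behaviour at large distance is
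\begin{equation}
H-c_0=\begin{cases} r^{2\lambda+2}\big(U+O(r^{-\ep})\big)\,, & -3<\lambda<-1\,,\\[3pt] \frac14\bar P\,r^{-4}\log r+O(r^{-4})\,, & \lambda=-3\,,\\[3pt] O(r^{-4})\,, & G\text{ of rate below }-3\,,\end{cases}
\label{asym}
\end{equation}
where $U$ solves $\big(\Delta_\Sigma-(2\lambda+2)(2\lambda+6)\big)U=P$. The constant term in this operator is positive, so $U$ exists, is unique, and is strictly positive.

To verify the first line, note that $u-\chi r^{2\lambda+2}U$ decays and that its Laplacian has rate $2\lambda-\ep$. We then apply (\ref{inv}). For the second line, subtract $\chi r^{-4}(\frac14\bar P\log r+U')$ from $u$, where $\Delta_\Sigma U'=P-\bar P$. The difference decays, and its Laplacian is $O(r^{-6-\ep})$. By the maximum principle it is bounded at large $r$ by a multiple of $r^{-4}-r^{-4-\ep}$, whose Laplacian is asymptotic to $\ep(4+\ep)r^{-6-\ep}$. The same barrier gives the third line.

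The D2-brane charge inside radius $r$ is proportional to $\int|G|^2$. In the three cases it grows like $r^{2\lambda+6}$, grows like $\log r$, or converges. By (\ref{van}), a finite total charge is possible only if $b_4(M)>0$.

\subsection{Examples}

The families $\mathbb B_7$ and $\mathbb D_7$ live on $S^3\times\R^4$. The manifolds $M_{m,n}$ of \cite{fhn2}, with $m,n$ coprime and positive, retract onto $S^2\times S^3$, and so does the dihedral family $\mathbb A_7$ of \cite{fhn3}. In every case $b_4(M)=0$, $b_2(\Sigma)=1$, and $\cC$ is the conifold or a finite quotient of it. The conifold has a single complex deformation, of weight $-3$, so $n_\cC=0$. Thus $\dim\cH=1$, in agreement with \cite{fhn3}. By (\ref{all}), \emph{each metric in each of these families carries exactly one regular fractional D2-brane}, up to the scale of $G$ and the constant $c_0$. For the metric of \cite{bggg} it is the solution of \cite{src}.

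Here $\cH=\cH_0$, so the leading term is either $\theta\wedge\tau$ or $\kappa$. The first case occurs exactly when the fibre integral of $[G]$ in $H^2(\Sigma)$ is non-zero. On $T^{1,1}$, the harmonic forms $\omega_2$ and $\omega_3$ of \cite{ks} have periods $4\pi$ and $8\pi^2$, with $|\omega_2|^2=18$ and $|\omega_3|^2=162$. Let $Q$ be the flux of $G$ through the $S^3$ in $S^3\times\R^4$.

For $\mathbb B_7$, the circle acts by Hopf rotations on $\R^4$ \cite{fhn2}. The 3-sphere in $N$ lying over the 2-cycle of $T^{1,1}$ therefore bounds in $M$. So $\tau=0$ and $\kappa=\pm Q\,\omega_3/(8\pi^2)$, and along the whole family
\begin{equation}
H=c_0+\frac{81\,Q^2}{128\,\pi^4}\,\frac{\log r}{r^4}+O(r^{-4})\,.\label{B7}
\end{equation}
We can check this against \cite{src}. The flux there restricts on the bolt to $m/(2\sqrt6)$ times a 3-form of period $16\pi^2$, giving $Q=8\pi^2m/\sqrt6$. (The value printed there is eight times this.) Their radial coordinate $\hat r$ satisfies $r\simeq\sqrt{3/2}\,\hat r$. The logarithmic term in (\ref{B7}) becomes $3m^2\hat r^{-4}\log\hat r$, as in their explicit solution.

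For $\mathbb D_7$, the circle acts by Hopf rotations on $S^3$ instead \cite{fhn2}. Now $\tau=\pm Q\,\omega_2/(8\pi^2)$, and we find
\begin{equation}
H=c_0+\frac{9\,Q^2}{128\,\pi^4\,\ell^2}\,\frac1{r^2}+O(r^{-2-\ep})\,.
\end{equation}

The manifold $M_{m,n}$ is the circle bundle of Chern class $(m,-n)$ over the canonical bundle of $\mathbb{CP}^1\times\mathbb{CP}^1$. By the Gysin sequence, the fibre integral of $[G]$ is a non-zero multiple of the class $(m,n)$. Its restriction to $\Sigma$ vanishes only if $m=n$. So $H-c_0$ behaves like $r^{-4}\log r$ on $M_{1,1}$, which is the family $\mathbb C_7$, and like $r^{-2}$ on all the others.

For examples with $n_\cC\ne0$, take the ALC metrics of \cite{fhn1} on circle bundles over small resolutions of $xy+z^{p+1}-w^{p+1}=0$. These have $b_4(M)=0$ and $b_2(\Sigma)=p$, and $z,w$ have weight $\frac32$. The deformations $z^iw^j$, with $0\le i,j\le p-1$, have weight $\frac32(i+j-p-1)$. Those with $i+j=p$ contribute, so $n_\cC=p-1$ and $\dim\cH=3p-2$. For $p\ge2$ the generic solution has $\lambda=-\frac32$, and $H-c_0$ falls off only like $1/r$.

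\section{The baryonic branch}

We now show that the solution (\ref{all}), normalised by $c_0=1$, is the endpoint of a branch (\ref{branch}) if and only if $G\in\cH_0$. The condition is necessary, because $t^{-1}e^{-2\Phi}\tilde*T$ is exact by (\ref{tors}), and so its limit $*G$ has no periods.

For the converse we must solve (\ref{tors}) and $dT=0$, with $T=tG+O(t^2)$. This system is overdetermined. We shall relax it by an auxiliary term, apply the implicit function theorem, and then show that the auxiliary term vanishes. This strategy, and the use of the Dirac operator in it, come from the theory of torsion-free structures \cite{joyce,fhn1,fhn3}.

\subsection{The linearised equations}

Fix $G\in\cH_0$, and choose $\nu\in(-1,0)$ such that $G$ has rate $\nu-1$. On 3-forms $w=f\vp+\iota_X\psi$ in the $\mathbf1+\mathbf7$, define
\begin{equation}
\cD w=(\pi_1+\pi_7)\,{*dw}\,.
\end{equation}
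Its singlet part is a non-zero multiple of ${\rm div}X$. Its vector part is a combination of $df$ and ${\rm curl}X$ with non-zero coefficients. After constant rescalings of the components it is the Dirac operator, whose square is $\Delta$. By (\ref{inv}), $\cD$ therefore has a bounded right inverse from rate $\nu$ to rate $\nu+1$, and
\begin{equation}
\|w\|_{C^{3,\alpha}_{\nu-1}}\le c\,\|\cD w\|_{C^{2,\alpha}_{\nu-2}}\,.\label{dirac}
\end{equation}

Our unknowns are a co-closed 3-form $\zeta$ and a function $\Phi$ in $C^{4,\alpha}_\nu$, together with a closed 3-form $K$ and a form $w=f\vp+\iota_X\psi$ with ${\rm div}X=0$, both in $C^{3,\alpha}_{\nu-1}$. When $\zeta$ and $\Phi$ are small, the 4-form
\begin{equation}
\tilde\psi=e^{2\Phi}(\psi+*\zeta)
\end{equation}
defines a $G_2$ structure $\tilde\vp$ near $\vp$, and the first equation in (\ref{tors}) holds identically. We define $T$ by the third equation, and consider
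\begin{equation}
\mathcal F(\zeta,\Phi,K,w)=\big(\,T-K-w\,,\ \langle T,\tilde\vp\rangle\,\big)\,,
\end{equation}
with the inner product taken in the deformed metric. Since $\nu<0$, this is a smooth map into $C^{3,\alpha}_{\nu-1}$ near the origin. Its second component vanishes exactly when $\tilde\vp\wedge d\tilde\vp=0$.

The variation of the 4-form of a $G_2$ structure is $\delta\psi=*(\frac43\pi_1+\pi_7-\pi_{27})\delta\vp$ \cite{joyce}. It follows that at the origin
\begin{equation}
\delta T=*d\big(\pi_{27}-\pi_7-\tfrac34\pi_1\big)\zeta+\tfrac12*(d\Phi\wedge\vp)\,.\label{lin}
\end{equation}
We claim that the derivative of $\mathcal F$ at the origin has a bounded right inverse.

First take $\zeta=*(dv\wedge\vp)$, where $v$ is a function of rate $\nu+1$. This form is co-closed and lies in the $\mathbf7$, and (\ref{lin}) gives $\langle\delta T,\vp\rangle=\pm4\Delta v$. By (\ref{inv}) we can prescribe the second component in this way. It remains to reach $(S,0)$, for an arbitrary 3-form $S\in C^{3,\alpha}_{\nu-1}$.

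Write $S=\Delta\rho+h$ as in (\ref{hodge}). Choose $w'\in C^{5,\alpha}_{\nu+1}$ with $\cD w'=-(\pi_1+\pi_7){*d\rho}$, and put $\zeta=*d(\rho+w')$. Then $\zeta$ is co-closed and lies in the $\mathbf{27}$. Since $(*d)^2=d^*d$ on 3-forms,
\begin{equation}
*d\zeta=S+K+\Delta w'\,,\qquad K\equiv-h-dd^*(\rho+w')\,,
\end{equation}
and $K$ is closed. We have $\Delta w'=f\vp+\iota_Y\psi$ for some $f$ and $Y$. By (\ref{inv}) we can split $Y=X+\nabla v'$, with ${\rm div}X=0$ and $v'\in C^{4,\alpha}_\nu$. Now $*(d\Phi\wedge\vp)=\pm\iota_{\nabla\Phi}\psi$, so the choice $\Phi=\mp2v'$ cancels the gradient term in (\ref{lin}). With $w=f\vp+\iota_X\psi$, we obtain $\delta T-K-w=S$. The second component vanishes, because the $\Phi$ term lies in the $\mathbf7$ and $d\zeta\wedge\vp=d(\zeta\wedge\vp)=0$. Each step is bounded and linear, and so the claim is proved.

The exactness of $*G$ now supplies an element of the kernel. By section 3, $*G=d\gamma$ with $\gamma$ of rate $\nu$. Decompose $\gamma$ by (\ref{hodge}), and put $\zeta_G=d^*d\rho$. Then $d^*\zeta_G=0$ and $d\zeta_G=*G$. Since $dG=0$, the form $\zeta_G$ is harmonic, and since it decays it lies in the $\mathbf{27}$. By (\ref{lin}), $(\zeta_G,0,G,0)$ is in the kernel of the derivative of $\mathcal F$.

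\subsection{The non-linear solution}

By the implicit function theorem, there is a smooth curve of zeros of $\mathcal F$ with
\begin{equation}
(\zeta,\Phi,K,w)=t\,(\zeta_G,0,G,0)+O(t^2)\,.
\end{equation}
Along it, all of (\ref{tors}) holds, and $dT=dw$. We must show that $w=0$.

Let $D_T=\Gamma^a\nabla_a+\frac1{24}T_{abc}\Gamma^{abc}$, in the deformed metric. Contracting the first equation of (\ref{kse}) with $\Gamma^a$ and subtracting the second gives $D_T(e^{-\Phi}\eta)=0$. Bismut's form of the Lichnerowicz identity \cite{bismut}, valid for any 3-form $T$, states that
\begin{equation}
D_T^2=-(\nabla^T)^*\nabla^T+\tfrac1{96}(dT)_{abcd}\Gamma^{abcd}+(\text{a function})\,.
\end{equation}
We apply this to $e^{-\Phi}\eta$. Since $\nabla^T\eta=0$, the first term gives a multiple of $\eta$, and hence $(dT)_{abcd}\Gamma^{abcd}\eta$ is proportional to $\eta$. Acting on $\eta$, the singlet 4-form gives a multiple of $\eta$, the $\mathbf{27}$ gives zero, and the $\mathbf7$ maps isomorphically onto the orthogonal complement of $\eta$. Therefore $\tilde\pi_7\,dT=0$, where $\tilde\pi_7$ is the projection defined by $\tilde\vp$.

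We now have $\pi_1\,dw=0$, because ${\rm div}X=0$, and also $\pi_7\,dw=(\pi_7-\tilde\pi_7)\,dw$. Since $\pi_7-\tilde\pi_7=O(t)$, the estimate (\ref{dirac}) gives
\begin{equation}
\|w\|_{C^{3,\alpha}_{\nu-1}}\le c'\,|t|\,\|w\|_{C^{3,\alpha}_{\nu-1}}\,.
\end{equation}
So $w=0$ for small $t$, and $T=K=tG+O(t^2)$ is closed.

The metric $d\tilde s_7^2$ is complete and approaches the same model at infinity as $ds_7^2$. The field equations for the metric, $\Phi$ and $T$ are elliptic in harmonic coordinates, so these fields are smooth in such coordinates. So is $\tilde\vp$, since it is parallel for $\nabla^T$.

Finally, by (\ref{dil}) the function $\tilde u=(1-e^{-2\Phi})/t^2$ is a decaying solution of
\begin{equation}
\tilde\Delta\tilde u=e^{-2\Phi}\,|T/t|^2\,.
\end{equation}
It is positive by the maximum principle, so $\tilde H>1$ and (\ref{branch}) is regular. As $t\to0$, the right-hand side tends to $|G|^2$ in $C^{2,\alpha}_{\nu-2}$, and $\tilde\Delta$ tends in norm to the isomorphism $\Delta:C^{4,\alpha}_\nu\to C^{2,\alpha}_{\nu-2}$. Hence $\tilde H\to1+u$, and the solutions (\ref{branch}) converge to the fractional D2-brane (\ref{d2}). Since $\cH_0\ne0$, every ALC manifold of $G_2$ holonomy carries such a branch. In particular, the explicit solution of \cite{src} is the endpoint of one.

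\section{T-duality}

Let $M$ be cyclic, with the Killing vector $\xi$ of (B). We have not assumed that the flux respects this symmetry, but it always does. As a bounded harmonic vector field, $\xi$ has rate 0 by (\ref{mean}). For $G\in\cH$ we have
\begin{equation}
\mathcal L_\xi G=d(\iota_\xi G)\,,\qquad *\mathcal L_\xi G=d(\iota_\xi{*G})\,,
\end{equation}
so $\mathcal L_\xi$ maps $\cH$ into $\cH_0$ and lowers the rate by one. Then $\mathcal L_\xi^2G$ has rate below $-3$, and it vanishes by (\ref{van}). The flow of $\xi$ for a time $s$ therefore sends $G$ to $G+s\,\mathcal L_\xi G$. The flow is periodic, so $\mathcal L_\xi G=0$. By the uniqueness of $u$, the warp factor is invariant too.

Away from the zeros of $\xi$, put $f=|\xi|$ and $\vartheta=f^{-2}\xi^\flat$, and decompose
\begin{equation}
ds_7^2=ds_6^2+f^2\vartheta^2\,,\qquad G=L_{(3)}+L_{(2)}\wedge\vartheta\,,\qquad *G=L_{(4)}+\tilde L_{(3)}\wedge\vartheta\,,
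\end{equation}
where the forms $L$ live on the orbit space. The 2-form $L_{(2)}$ is closed, and we let $\hat\vartheta$ be a connection on the dual circle with $d\hat\vartheta=L_{(2)}$. In units where $\alpha'=1$, the T-duality rules \cite{tdual} give, as in \cite{src}, the wrapped D3-brane
\begin{equation}
\begin{aligned}
ds_{10}^2&=H^{-1/2}\big(dx^\mu dx_\mu+f^{-2}\hat\vartheta^2\big)+H^{1/2}ds_6^2\,,\qquad e^\phi=f^{-1}\,,\\
F_{(3)}^{\rm NS}&=L_{(3)}+d\vartheta\wedge\hat\vartheta\,,\qquad F_{(3)}^{\rm RR}=\tilde L_{(3)}\,,\\
F_{(5)}&=(1+*_{10})\big[(d^3x\wedge dH^{-1}+L_{(4)})\wedge\hat\vartheta\big]\,.
\end{aligned}\label{d3}
\end{equation}
It is supersymmetric, because $\xi$ preserves $\vp$ and hence the Killing spinors.

The dilaton diverges at a zero of $\xi$. This happens on the bolt of $\mathbb B_7$, and so the dual found in \cite{src} is singular. Suppose instead that the circle acts freely, as it does on $\mathbb D_7$, on all the $M_{m,n}$, and on all the examples of \cite{fhn1}. The orbit space is then smooth, and $f$ is bounded above and away from zero. The form $\gamma-dd^*\rho$ in the derivation of (\ref{q2}) shows that every class in $H^3(M)$ has a representative in $\cH$. Since $L\ne0$, we can choose $G$ with $[G]/(4\pi^2)$ integral and non-zero. Then $L_{(2)}/(2\pi)$ has integer periods, and $\hat\vartheta$ is a connection on a smooth circle bundle. The type IIB solution (\ref{d3}) is then smooth everywhere, with bounded dilaton.

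\section{Conclusions}

We have found all regular solutions of the fractional D2-brane equations (\ref{eom}) on an arbitrary ALC manifold of $G_2$ holonomy. Regularity alone forces the flux to fall off faster than $1/r$. This implies supersymmetry and, in the cyclic case, invariance along the circle. The allowed fluxes are counted by (\ref{count}), which is never zero. Those with $*G$ exact are precisely the endpoints of branches with $G_2$ torsion. When the circle acts freely, the solutions with integral flux have smooth type IIB duals.

Our solutions are not in closed form, since in general the metrics are not, and we have assumed throughout that the link $\Sigma$ is smooth. The branches of section 5 have been constructed only for small $t$. We do not know how far they extend, or whether they reach a wrapped five-brane throat as the branch of \cite{gm} does.

\begin{thebibliography}{99}

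\bibitem{ks} I.R. Klebanov and M.J. Strassler, \emph{Supergravity and a confining gauge theory: duality cascades and $\chi$SB-resolution of naked singularities}, hep-th/0007191.

\bibitem{clp} M. Cveti\v{c}, H. L\"u and C.N. Pope, \emph{Brane resolution through transgression}, hep-th/0011023.

\bibitem{cglp} M. Cveti\v{c}, G.W. Gibbons, H. L\"u and C.N. Pope, \emph{Supersymmetric non-singular fractional D2-branes and NS-NS 2-branes}, hep-th/0101096.

\bibitem{src} M. Cveti\v{c}, G.W. Gibbons, J.T. Liu, H. L\"u and C.N. Pope, \emph{A new fractional D2-brane, $G_2$ holonomy and T-duality}, hep-th/0106162.

\bibitem{bggg} A. Brandhuber, J. Gomis, S.S. Gubser and S. Gukov, \emph{Gauge theory at large $N$ and new $G_2$ holonomy metrics}, hep-th/0106034.

\bibitem{bog} O.A. Bogoyavlenskaya, \emph{On a new family of complete $G_2$-holonomy Riemannian metrics on $S^3\times\R^4$}, Sib. Math. J. {\bf 54} (2013) 431.

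\bibitem{pred} A. Brandhuber, \emph{$G_2$ holonomy spaces from invariant three-forms}, hep-th/0112113; M. Cveti\v{c}, G.W. Gibbons, H. L\"u and C.N. Pope, \emph{M-theory conifolds}, hep-th/0112098, and \emph{A $G_2$ unification of the deformed and resolved conifolds}, hep-th/0112138.

\bibitem{fhn2} L. Foscolo, M. Haskins and J. Nordstr\"om, \emph{Infinitely many new families of complete cohomogeneity one $G_2$-manifolds}, arXiv:1805.02612.

\bibitem{fhn1} L. Foscolo, M. Haskins and J. Nordstr\"om, \emph{Complete non-compact $G_2$-manifolds from asymptotically conical Calabi-Yau 3-folds}, arXiv:1709.04904.

\bibitem{fhn3} L. Foscolo, M. Haskins and J. Nordstr\"om, \emph{Complete noncompact $G_2$-manifolds with ALC asymptotics}, arXiv:2604.14704.

\bibitem{butti} A. Butti, M. Gra\~na, R. Minasian, M. Petrini and A. Zaffaroni, \emph{The baryonic branch of Klebanov-Strassler solution}, hep-th/0412187.

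\bibitem{fgf} L. Foscolo and M. Garcia-Fernandez, \emph{Cohomogeneity one solutions of the IIB system}, arXiv:2609.28280.

\bibitem{gm} J. Gaillard and D. Martelli, \emph{Fivebranes and resolved deformed $G_2$ manifolds}, arXiv:1008.0640.

\bibitem{cmr} F. Canoura, P. Merlatti and A.V. Ramallo, \emph{The supergravity dual of 3d supersymmetric gauge theories with unquenched flavors}, arXiv:0803.1475.

\bibitem{hhm} T. Hausel, E. Hunsicker and R. Mazzeo, \emph{Hodge cohomology of gravitational instantons}, Duke Math. J. {\bf 122} (2004) 485.

\bibitem{kl} S. Karigiannis and J. Lotay, \emph{Deformation theory of $G_2$ conifolds}, arXiv:1212.6457.

\bibitem{joyce} D.D. Joyce, \emph{Compact manifolds with special holonomy}, Oxford University Press (2000), chapter 10; J. Nordstr\"om, \emph{Deformations of asymptotically cylindrical $G_2$-manifolds}, Math. Proc. Camb. Phil. Soc. {\bf 145} (2008) 311.

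\bibitem{becker} K. Becker, \emph{A note on compactifications on Spin(7)-holonomy manifolds}, hep-th/0011114.

\bibitem{fi} T. Friedrich and S. Ivanov, \emph{Killing spinor equations in dimension 7 and geometry of integrable $G_2$-manifolds}, math/0112201; J.P. Gauntlett, D. Martelli, S. Pakis and D. Waldram, \emph{$G$-structures and wrapped NS5-branes}, hep-th/0205050.

\bibitem{est} R. Eager, J. Schmude and Y. Tachikawa, \emph{Superconformal indices, Sasaki-Einstein manifolds, and cyclic homologies}, arXiv:1207.0573.

\bibitem{schl} M. Schlessinger, \emph{Rigidity of quotient singularities}, Invent. Math. {\bf 14} (1971) 17.

\bibitem{ly} P. Li and S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. {\bf 156} (1986) 153; S.-T. Yau, \emph{Harmonic functions on complete Riemannian manifolds}, Comm. Pure Appl. Math. {\bf 28} (1975) 201.

\bibitem{bismut} J.-M. Bismut, \emph{A local index theorem for non K\"ahler manifolds}, Math. Ann. {\bf 284} (1989) 681.

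\bibitem{tdual} E. Bergshoeff, C.M. Hull and T. Ort\'{\i}n, \emph{Duality in the type-II superstring effective action}, hep-th/9504081; P. Bouwknegt, J. Evslin and V. Mathai, \emph{T-duality: topology change from $H$-flux}, hep-th/0306062.

\end{thebibliography}

\end{document}
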